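\documentclass[conference]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amsfonts}
\usepackage[colorlinks=true,citecolor=black,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}{Definition}[section]
\newtheorem{eg}{Example}[section]

\newcommand{\CI}{{\mathsf{CI}}}
\newcommand{\RD}{{\mathsf{RD}}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bs}{\mathbf{s}}

\begin{document}

\title{Assisted Common Information without Random Codebooks or Binning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two observers of a correlated source wish to agree on a random variable,
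and a genie who sees both observations may send each of them a message of
limited rate. Prabhakaran and Prabhakaran [2010] determined how the two
rates trade off against the entropy of the agreed variable, and against the
dependence that remains once it is known. In this paper we give a short,
elementary proof of their theorem, covering both trade-offs, both
directions, and the cardinality bound.

The simplification is in achievability, which was previously obtained by
Wyner-Ziv coding. Our code is any maximal packing of the source matrix by
{\em tiles}: sets which are not too light, and whose projections are not too
heavy. Double counting shows that an average row or column meets few tiles,
so the genie just tells each observer which of these few contains the
source. The entropy bounds follow from the definition of a tile. One code
serves both trade-offs, and the observers never disagree.
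\end{abstract}

\section{Introduction}

What two dependent random variables $X$ and $Y$ have ``in common'' is an old
question in information theory~\cite{GacsKo73,Witsenhausen75,Wyner75}.
G\'acs and K\"orner~\cite{GacsKo73} measured it by the entropy rate of a
variable on which an observer of $X^n$ and an observer of $Y^n$ can agree
unaided, and found that this rate is usually zero. Prabhakaran and
Prabhakaran~\cite{PP10} obtained a finer measure by letting a genie help the
observers over two rate-limited links. Their main
theorem~\cite[Theorem~II.1]{PP10} is a single-letter description of what the
observers can then achieve. It gives an operational meaning to the region,
later named the region of tension~\cite{PP14}, with which they bound the
efficiency of secure two-party sampling.

Think of the distribution of $(X^n,Y^n)$ as a matrix, of which one observer
sees a row and the other a column. If $X$ and $Y$ share a component $Q$, the
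matrix splits into blocks, one for each value of $Q^n$. Each row and each
column meets a single block, so both observers can name the block without
help. Our proof extends this picture to an arbitrary auxiliary variable $Q$.
We fill most of the matrix with disjoint sets, called tiles, which take the
place of the blocks. An average row now meets at most about $2^{nI(Y;Q|X)}$
tiles, and an average column at most about $2^{nI(X;Q|Y)}$. The genie points
to the right one.

The achievability proof is omitted in~\cite{PP10} and appears
in~\cite{PP14}. It is based on Wyner-Ziv coding~\cite{WynerZi76}. The common
information half of the theorem is also closely related to an earlier result
of Ahlswede and Csisz\'ar~\cite[Theorem~4.2]{AhlswedeCs98}, again proved by
source coding with side information (see~\cite{LiuCuVe15}). In place of this
machinery we use the weak law of large numbers, Markov's inequality, and the
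non-negativity of divergence. Section~\ref{sec:compare} compares the proofs.

Several ingredients are classical. Adding disjoint sets until no more fit is
Feinstein's maximal code argument~\cite{Feinstein54}. Its use in source
coding, by Ahlswede and K\"orner~\cite{AhlswedeKo75} and by Csisz\'ar and
K\"orner~\cite{CsiszarKo81}, is the closest precedent for our construction.
Naming an object by its position in a list that the receiver can compute is
the usual way to code when both ends know the side information. What we add
is the observation that the inequalities defining a tile control both link
rates and both objectives at once, so that a maximal packing is already an
optimal code. The converse and the cardinality bound are the standard
arguments~\cite{GrayWy74,AhlswedeKo75,PP10}. We give them in full, arranged
so that one calculation handles all the quantities involved.

\section{Assisted Common Information Region}

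\subsection{Characterization}

Let $Z=(X,Y)$ take values in a finite set $\sZ=\sX\times\sY$, and let
$Z^n=(X^n,Y^n)$ consist of $n$ independent copies of $Z$. Logarithms are to
base 2, and $h$ is the binary entropy function.

An {\em $(n,R_1,R_2,\epsilon)$ code} consists of deterministic maps
$f_1,f_2,g_1,g_2$. The genie's message $f_k(Z^n)$ takes at most
$2^{n(R_k+\epsilon)}$ values, and the observers output the integers
\[
W_1=g_1(X^n,f_1(Z^n)),\qquad W_2=g_2(Y^n,f_2(Z^n)),
\]
which must satisfy $\Pr(W_1\neq W_2)\leq\epsilon$. Following~\cite{PP10},
$(R_1,R_2)$ {\em enables} the common information rate $R_\CI$ if, for each
$\epsilon>0$ and some $n$, there is such a code with
\begin{equation}
\tfrac1n I(Z^n;W_1)\geq R_\CI-\epsilon. \label{eq:CI}
\end{equation}
It enables the residual dependency rate $R_\RD$ if the same holds with
\begin{equation}
\tfrac1n I(X^n;Y^n|W_1)\leq R_\RD+\epsilon \label{eq:RD}
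\end{equation}
in place of \eqref{eq:CI}. The closures of these two sets of rate pairs are
denoted $\sR_\CI(R_\CI)$ and $\sR_\RD(R_\RD)$.

For a random variable $Q$ jointly distributed with $Z$, let $\sR(Q)$ be the
set of pairs with $R_1\geq I(Y;Q|X)$ and $R_2\geq I(X;Q|Y)$. The
single-letter regions are%
\footnote{In~\cite{PP10} only the corner point of each $\sR(Q)$ is written.
The operational regions are upward closed, so the whole quadrant must be
meant. The later versions~\cite{PP11,PP14} make this explicit.}
\begin{align*}
\sR_{\star\CI}(R_\CI)&=\bigcup_{Q:\,I(X,Y;Q)\geq R_\CI}\sR(Q),\\
\sR_{\star\RD}(R_\RD)&=\bigcup_{Q:\,I(X;Y|Q)\leq R_\RD}\sR(Q).
\end{align*}
We prove the following theorem in Section~\ref{sec:proof}.

\begin{thm}[Prabhakaran and Prabhakaran~\cite{PP10}]\label{thm:main}
For all $R_\CI$ and $R_\RD$,
\begin{align*}
\sR_\CI(R_\CI)&=\sR_{\star\CI}(R_\CI),\\
\sR_\RD(R_\RD)&=\sR_{\star\RD}(R_\RD).
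\end{align*}
Neither single-letter region changes if $Q$ is allowed at most
$|\sX||\sY|+2$ values.
\end{thm}

\subsection{Behavior under Exact Agreement}

We obtain achievability in a form that is slightly stronger than needed. It
shows that the regions stay the same if the observers are never allowed to
disagree.

\begin{prop}\label{prop:ach}
Let $Q$ take finitely many values, let $(R_1,R_2)\in\sR(Q)$, and let
$\epsilon>0$. For all large $n$ there is an $(n,R_1,R_2,\epsilon)$ code in
which $W_1=W_2$ always, and which satisfies both \eqref{eq:CI} and
\eqref{eq:RD} with $R_\CI=I(X,Y;Q)$ and $R_\RD=I(X;Y|Q)$.
\end{prop}

\subsection{Connection to Earlier Proofs}\label{sec:compare}

A proof along Wyner-Ziv lines draws a random codebook and shows that it
covers the source. It bins the codebook for each link and bounds the
probability that an observer decodes the wrong codeword. It must then
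estimate the entropies in \eqref{eq:CI} and \eqref{eq:RD}, about which the
Wyner-Ziv theorem says nothing, and fix one codebook meeting all the
requirements. But bins are meant for an encoder that does not know the
decoder's side information, and the genie does know it. Below, a short
packing lemma does the covering and one sum gives both rates. There are no
decoding errors to analyze and no randomness to remove. The entropy
estimates come from the same inequalities as the rates.

Wyner-Ziv coding now has shorter analyses, by output statistics of random
binning~\cite{YassaeeArGo14}, by the likelihood encoder~\cite{SongCuPo16},
and by the Poisson matching lemma~\cite{LiAn21}, which also avoids explicit
bins. Each rests on a lemma of its own about a random construction. To use
one here, one would still have to bound the decoding errors, estimate the
entropies for the decoded output, and fix the randomness. One could also
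exploit the affine relation with the Gray-Wyner region~\cite{PP11,LiEl17},
and deliver the common message of a Gray-Wyner code~\cite{GrayWy74} by a
second layer of lossless coding with side information. That route rests on
two coding theorems, whereas the proof below invokes none.

\subsection{Relationship between the Four Quantities}

From now on $S$ stands for any one of $X,Y,Z$, and $I_S=I(S;Q)$. As
in~\cite{LiEl17}, we work with these three numbers. By the chain rule,
\begin{equation}\label{eq:id}
\begin{aligned}
I(Y;Q|X)&=I_Z-I_X,\\
I(X;Q|Y)&=I_Z-I_Y,\\
I(X,Y;Q)&=I_Z,\\
I(X;Y|Q)&=I(X;Y)+I_Z-I_X-I_Y.
\end{aligned}
\end{equation}
We will also apply \eqref{eq:id} with $(X^n,Y^n,W_1)$ in place of $(X,Y,Q)$.

\subsection{Tiles}\label{sec:tiles}

Fix a finite-valued $Q$ and $0<\delta\leq1/4$, and let $(Z^n,Q^n)$ be $n$
independent copies of $(Z,Q)$. For $B\subseteq\sX^n\times\sY^n$, let $B_X$
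be the set of rows that meet $B$, let $B_Y$ be the set of columns that meet
$B$, and let $B_Z=B$. Write $P(B_S)$ for $\Pr(S^n\in B_S)$.

\begin{defn}
A set $B\subseteq\sZ^n$ is a {\em tile} if
\begin{align}
P(B)&\geq 2^{-n(I_Z+2\delta)},\label{eq:heavy}\\
P(B_S)&\leq 2^{-n(I_S-\delta)}\quad\text{for } S=X,Y,Z.\label{eq:light}
\end{align}
\end{defn}

\begin{lem}\label{lem:tile}
For all large $n$, every $L\subseteq\sZ^n$ with $P(L)\geq2\delta$ contains a
tile.
\end{lem}
\begin{IEEEproof}
Call a pair of sequences $(\bz,\bq)$ of positive probability {\em typical}
if, for $S=X,Y,Z$, the $S$-component $\bs$ of $\bz$ satisfies
\begin{equation}\label{eq:typ}
2^{-n(I_S+\delta)}p(\bs|\bq)\leq p(\bs)\leq 2^{-n(I_S-\delta)}p(\bs|\bq).
\end{equation}
The variable $\log\frac{p(S^n|Q^n)}{p(S^n)}$ is a sum of $n$ i.i.d.\ terms
of mean $I_S$. So for large $n$, the pair $(Z^n,Q^n)$ is typical with
probability at least $1-\delta$, and also $2^{-n\delta}\leq\delta$.

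Then with probability at least $\delta$, the pair is typical and $Z^n\in L$.
Hence for some $\bq$ the set
\[
B=\{\bz\in L:(\bz,\bq)\text{ is typical}\}
\]
has $\Pr(Z^n\in B\,|\,Q^n=\bq)\geq\delta\geq2^{-n\delta}$. Summing the left
inequality of \eqref{eq:typ} over $B$, with $S=Z$, gives \eqref{eq:heavy}.
Summing the right inequality over $B_S$ gives \eqref{eq:light}.
\end{IEEEproof}

\begin{eg}{\em A binary source.}
Let $(X,Y)$ be uniform on $\{00,10,11\}$, as in~\cite[Example~II.2]{PP10}.
Let $Q=X$ when $X=Y$, and let $Q$ be a fair coin otherwise. Then
$I(X;Y|Q)=0$. If binary sequences are read as subsets of $\{1,\ldots,n\}$,
the tile found above lies in the rectangle
$\{\bx:\bx\supseteq\bq\}\times\{\by:\by\subseteq\bq\}$. Here $I_Z=2/3$ and
$I_Z-I_X=\frac23h(\frac14)-\frac13\approx0.21$. The packing below has about
$2^{2n/3}$ tiles, of which an average row meets at most about $2^{0.21n}$.
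\end{eg}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\paragraph{Achievability}
We prove Proposition~\ref{prop:ach}. Take $n$ large enough that
Lemma~\ref{lem:tile} holds and $2^{-n\delta}\leq\delta$. In particular,
$2^{n\delta}\geq2$. Let $B^1,\ldots,B^M$ be any maximal family of pairwise
disjoint tiles. By \eqref{eq:heavy},
\begin{equation}\label{eq:M}
M\leq2^{n(I_Z+2\delta)}.
\end{equation}
The uncovered part of $\sZ^n$ contains no tile, so by the lemma its
probability is less than $2\delta$.

The observer of $S^n$, for $S=X,Y$, lists in increasing order the indices
$j$ with $S^n\in B^j_S$. By \eqref{eq:light} and \eqref{eq:M}, the expected
length of this list is
\[
\sum_{j=1}^M P(B^j_S)\leq2^{n(I_Z-I_S+3\delta)}.
\]
Call the list {\em long} if it has more than $2^{n(I_Z-I_S+4\delta)}$
entries. By Markov's inequality this has probability at most
$2^{-n\delta}\leq\delta$.

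The genie knows both lists, and the code is as follows.
\begin{quote}
If $Z^n$ lies in a tile $B^j$ and neither list is long, the genie sends each
observer the position of $j$ in that observer's list, and both output $j$.
Otherwise the genie sends $0$ to both, and both output $0$.
\end{quote}
The two outputs always have a common value $W$, and $\Pr(W=0)\leq4\delta$.
The message to the observer of $S^n$ takes at most
$1+2^{n(I_Z-I_S+4\delta)}\leq2^{n(I_Z-I_S+5\delta)}$ values. By
\eqref{eq:id}, the rates are thus at most $R_1+5\delta$ and $R_2+5\delta$.

It remains to evaluate $W$. Any distribution $\mu$ supported on a set $A$
satisfies
\[
D(\mu\|P)=D\big(\mu\|P(\cdot|A)\big)+\log\tfrac1{P(A)}
\geq\log\tfrac1{P(A)}.
\]
Given $W=j\neq0$, the sequence $S^n$ lies in $B^j_S$. So by
\eqref{eq:light}, for $S=X,Y,Z$,
\begin{align}
I(S^n;W)&=\sum_j\Pr(W=j)\,D(P_{S^n|W=j}\|P_{S^n})\notag\\
&\geq\Pr(W\neq0)\,n(I_S-\delta)\notag\\
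&\geq n(I_S-c\delta),\label{eq:lower}
\end{align}
where $c=1+4I_Z$. On the other hand, \eqref{eq:M} gives
\[
I(Z^n;W)\leq\log(M+1)\leq n(I_Z+3\delta).
\]
Insert this bound, and \eqref{eq:lower} for $S=X,Y$, into the last line of
\eqref{eq:id} for $(X^n,Y^n,W)$:
\begin{equation}\label{eq:res}
\tfrac1nI(X^n;Y^n|W)\leq I(X;Y|Q)+(3+2c)\delta.
\end{equation}
Choose $\delta\leq\epsilon/(3+2c)$, so that also $5\delta\leq\epsilon$. Then
\eqref{eq:lower} for $S=Z$ gives \eqref{eq:CI}, and \eqref{eq:res} gives
\eqref{eq:RD}. This proves the proposition. By the next paragraph
finite-valued $Q$ suffice, so $\sR_{\star\CI}\subseteq\sR_\CI$ and
$\sR_{\star\RD}\subseteq\sR_\RD$.

\paragraph{Cardinality Bound}
Let $d=|\sZ|+2$. For a p.m.f.\ $\pi$ on $\sZ$ with marginals $\pi_X,\pi_Y$,
put
\[
F(\pi)=\big(\pi,H(\pi_X),H(\pi_Y),H(\pi)\big).
\]
These points form a compact subset of a $d$-dimensional affine space, so
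their convex hull $C$ is compact. For an arbitrary $Q$, averaging $F$ over
the conditional laws of $Z$ given $Q$ shows that
\[
v=\big(p_Z,H(X|Q),H(Y|Q),H(Z|Q)\big)\in C.
\]
Take the largest $t\geq0$ for which $v'=v-t(\mathbf 0,1,1,1)$ is in $C$.
Then $v'$ lies on a supporting hyperplane of $C$, and is a convex
combination of points $F(\pi)$ on that hyperplane. The hyperplane has
dimension $d-1$, so by Carath\'eodory's theorem $d$ points suffice:
$v'=\sum_{q=1}^d\lambda_qF(\pi_q)$.

The p.m.f.\ $p(z,q)=\lambda_q\pi_q(z)$ has marginal $p_Z$. It defines a
variable $Q'$ with at most $d$ values and $I(S;Q')=I(S;Q)+t$ for $S=X,Y,Z$.
By \eqref{eq:id}, passing from $Q$ to $Q'$ leaves $\sR(Q)$ unchanged, raises
$I(X,Y;Q)$ by $t$, and lowers $I(X;Y|Q)$ by $t$. So $Q'$ can replace $Q$ in
either region.

\paragraph{Converse}
Consider an $(n,R_1,R_2,\epsilon)$ code with $\epsilon\leq1/2$, and put
$\epsilon'=\epsilon+h(\epsilon)+\epsilon\log|\sZ|$. Being a function of
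$Z^n$, $W_1$ takes at most $|\sZ|^n$ values. The message sizes and Fano's
inequality therefore give
\begin{align*}
I(Y^n;W_1|X^n)&\leq H(W_1|X^n)\leq n(R_1+\epsilon'),\\
I(X^n;W_1|Y^n)&\leq H(W_2|Y^n)+H(W_1|W_2)\\
&\leq n(R_2+\epsilon').
\end{align*}
Let $J$ be uniform on $\{1,\ldots,n\}$ and independent of $Z^n$. Identify
$Z$ with $Z_J$, which has the same law and is independent of $J$, and set
$Q=(J,W_1,Z^{J-1})$. As the source is i.i.d.,
\begin{align*}
I(S^n;W_1)&=\sum_{i=1}^nI(S_i;W_1,S^{i-1})\\
&\leq\sum_{i=1}^nI(S_i;W_1,Z^{i-1})=nI(S;Q)
\end{align*}
for $S=X,Y,Z$, with equality when $S=Z$. Hence, by \eqref{eq:id},
\begin{align*}
I(Y;Q|X)&\leq R_1+\epsilon',\\
I(X;Q|Y)&\leq R_2+\epsilon',\\
I(X,Y;Q)&\geq\tfrac1nI(Z^n;W_1),\\
I(X;Y|Q)&\leq\tfrac1nI(X^n;Y^n|W_1).
\end{align*}
These four inequalities persist when $Q$ is replaced by the variable $Q'$
above, which takes values in $\{1,\ldots,d\}$.

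The channels from $\sZ$ to $\{1,\ldots,d\}$ form a compact set on which the
four left-hand sides are continuous. If $(R_1,R_2)$ enables $R_\CI$, apply
the above to codes satisfying \eqref{eq:CI} and let $\epsilon\to0$. A limit
point of the resulting channels shows that
$(R_1,R_2)\in\sR_{\star\CI}(R_\CI)$. The same compactness shows that this
region is closed, so $\sR_\CI\subseteq\sR_{\star\CI}$. Using \eqref{eq:RD}
instead of \eqref{eq:CI} gives $\sR_\RD\subseteq\sR_{\star\RD}$.
\hfill\IEEEQED

\section{Application to Continuous Sources}

Theorem~\ref{thm:main} concerns finite alphabets, but~\cite{PP10} also uses
its achievability part for Gaussian variables. Our proof of
Proposition~\ref{prop:ach} never refers to an alphabet size, and it covers
this case too. Suppose $(X,Y,Q)$ has a joint density on a Euclidean space,
and $I(X;Y)$ and $I(X,Y;Q)$ are finite. Read $p$ as a density and sums over
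sequences as integrals. Take $L$ and the tiles to be Borel sets, so that
their projections are Lebesgue measurable. The law of large numbers applies
because each $I_S$ is finite, a maximal family exists by \eqref{eq:M}, and
the remaining steps are unchanged.

A footnote in~\cite{PP10} suggests that the whole discussion carries over to
continuous variables. With the definitions as they stand, the converse for
common information does not.

\begin{eg}{\em Independent Gaussians.}
Let $X$ and $Y$ be independent standard Gaussians, and let the genie be
silent. The second observer always outputs $0$. The first outputs $0$ unless
$X_1$ falls in a fixed interval of probability $\epsilon$, in which case it
reports which of $N$ equally likely subintervals contains $X_1$. The outputs
differ with probability $\epsilon$, and $I(Z^n;W_1)\geq\epsilon\log N$. As
$N$ is arbitrary, $(0,0)$ enables every $R_\CI$. However, independence gives
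\[
I(X,Y;Q)\leq I(Y;Q|X)+I(X;Q|Y)
\]
for every $Q$, so $(0,0)\notin\sR_{\star\CI}(R_\CI)$ when $R_\CI>0$.
\end{eg}

Hence the finiteness assumption in Theorem~\ref{thm:main} cannot simply be
dropped.

\begin{thebibliography}{99}

\bibitem{GacsKo73}
P.~G\'acs and J.~K\"orner, ``Common information is far less than mutual
information,'' {\em Probl. Control Inform. Theory}, vol.~2, pp.~149--162,
1973.

\bibitem{Witsenhausen75}
H.~S. Witsenhausen, ``On sequences of pairs of dependent random variables,''
{\em SIAM J. Appl. Math.}, vol.~28, pp.~100--113, 1975.

\bibitem{Wyner75}
A.~D. Wyner, ``The common information of two dependent random variables,''
{\em IEEE Trans. Inf. Theory}, vol.~21, pp.~163--179, 1975.

\bibitem{PP10}
V.~Prabhakaran and M.~Prabhakaran, ``Assisted common information with
applications to secure two-party computation,'' in {\em Proc. IEEE ISIT},
2010. arXiv:1002.1916.

\bibitem{PP14}
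V.~M. Prabhakaran and M.~M. Prabhakaran, ``Assisted common information with
an application to secure two-party sampling,'' {\em IEEE Trans. Inf.
Theory}, vol.~60, 2014. arXiv:1206.1282.

\bibitem{WynerZi76}
A.~D. Wyner and J.~Ziv, ``The rate-distortion function for source coding
with side information at the decoder,'' {\em IEEE Trans. Inf. Theory},
vol.~22, pp.~1--10, 1976.

\bibitem{AhlswedeCs98}
R.~Ahlswede and I.~Csisz\'ar, ``Common randomness in information theory and
cryptography, Part II: CR capacity,'' {\em IEEE Trans. Inf. Theory},
vol.~44, pp.~225--240, 1998.

\bibitem{LiuCuVe15}
J.~Liu, P.~Cuff, and S.~Verd\'u, ``Secret key generation with one
communicator and a one-shot converse via hypercontractivity,'' in {\em Proc.
IEEE ISIT}, 2015. arXiv:1504.05526.

\bibitem{Feinstein54}
A.~Feinstein, ``A new basic theorem of information theory,'' {\em IRE Trans.
Inf. Theory}, vol.~4, pp.~2--22, 1954.

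\bibitem{AhlswedeKo75}
R.~Ahlswede and J.~K\"orner, ``Source coding with side information and a
converse for degraded broadcast channels,'' {\em IEEE Trans. Inf. Theory},
vol.~21, pp.~629--637, 1975.

\bibitem{CsiszarKo81}
I.~Csisz\'ar and J.~K\"orner, {\em Information Theory: Coding Theorems for
Discrete Memoryless Systems}. Academic Press, 1981.

\bibitem{GrayWy74}
R.~M. Gray and A.~D. Wyner, ``Source coding for a simple network,''
{\em Bell Syst. Tech. J.}, vol.~53, pp.~1681--1721, 1974.

\bibitem{PP11}
V.~M. Prabhakaran and M.~M. Prabhakaran, ``Assisted common information:
Further results,'' in {\em Proc. IEEE ISIT}, 2011. arXiv:1105.6163.

\bibitem{YassaeeArGo14}
M.~H. Yassaee, M.~R. Aref, and A.~Gohari, ``Achievability proof via output
statistics of random binning,'' {\em IEEE Trans. Inf. Theory}, vol.~60,
2014. arXiv:1203.0730.

\bibitem{SongCuPo16}
E.~C. Song, P.~Cuff, and H.~V. Poor, ``The likelihood encoder for lossy
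compression,'' {\em IEEE Trans. Inf. Theory}, vol.~62, 2016.
arXiv:1408.4522.

\bibitem{LiAn21}
C.~T. Li and V.~Anantharam, ``A unified framework for one-shot achievability
via the Poisson matching lemma,'' {\em IEEE Trans. Inf. Theory}, vol.~67,
2021. arXiv:1812.03616.

\bibitem{LiEl17}
C.~T. Li and A.~El~Gamal, ``Extended Gray--Wyner system with complementary
causal side information,'' arXiv:1701.03207, 2017.

\end{thebibliography}

\end{document}
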